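# 2-gerbes bound by non-strict complexes: classification, and the limits of hypercohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldrovandi classified 2-gerbes bound by a three-term complex of *strict* Picard stacks by a hypercohomology group. We classify 2-gerbes bound by an arbitrary complex of braided gr-stacks, of any length, on any site. The answer is given by a quadratic equation in ordinary hypercohomology and a twisted differential. A hypercohomology group still suffices when the self-braiding vanishes merely in the derived category. For constant, finitely generated coefficients we give an elementary necessary and sufficient condition for a classification by hypercohomology to exist.

## 1. Introduction

Let $\mathcal A^\bullet=(\mathcal A^0\to\dots\to\mathcal A^r)$ be a complex of braided gr-stacks on a site $X$. Write $H^2(X,\mathcal A^\bullet)$ for the set of equivalence classes of 2-gerbes bound by it (§2).

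### Previous results

Aldrovandi [A, Theorem 6.4.5] treats $r\le2$. For braided coefficients he identifies $H^2(X,\mathcal A^\bullet)$ with a set of classes of torsor-valued cocycles. He computes this set when $\mathcal A^\bullet$ comes from a commutative diagram of abelian sheaves: it is then a hypercohomology group of the total complex.

The strict case is now well understood. Bertolin and Tatar [BT] classify torsors under strict Picard 2-stacks by hypercohomology. The extension to strict complexes of any length follows from the Dold–Kan correspondence and the theory of principal ∞-bundles [NSS]. I claim no novelty for it.

For non-strict coefficients, [NSS] describes the classes as homotopy classes of maps, without computing them. The computations I know concern either a single braided gr-stack or symmetric coefficients.

* For one constant braided gr-category, the problem is the classification of maps to a simply connected 3-type. This goes back to Pontryagin [P]. The method of twisted differentials is that of James and Thomas [JT].
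* Jenkins [Je] constructs the obstruction map, a Pontryagin square, for one braided gr-category with a group action.
* Breen [B2, §2] analyses the $k$-invariant of one braided gr-stack.
* Symmetric coefficients give groups and long exact sequences [RMV, JP].

### Notation

A braided gr-stack has abelian homotopy sheaves $M=\pi_0$ and $N=\pi_1$. Its braiding $c$ defines a quadratic map $q(x)=c_{x,x}\in N$, with associated bilinear map
$$b(x,y)=q(x+y)-q(x)-q(y)=c_{y,x}c_{x,y}.$$
The gr-stack is symmetric if and only if $b=0$, and strict Picard if and only if $q=0$.

Let $\gamma:M\to\Gamma M$ be Whitehead's universal quadratic map, so that $q$ is a homomorphism $\Gamma M\to N$. Put $TM=M\otimes M$ and define $\delta:\Gamma M\to TM$ by $\gamma(x)\mapsto x\otimes x$. Then $b\delta=2q$.

A complex $\mathcal A^\bullet$ gives complexes of sheaves $M^\bullet$ and $N^\bullet$ in degrees $0,\dots,r$. Applying $\Gamma$ and $T$ **termwise** gives chain maps
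$$q:\Gamma M^\bullet\to N^\bullet,\qquad b:TM^\bullet\to N^\bullet,\qquad \delta:\Gamma M^\bullet\to TM^\bullet .$$
Define a chain map $M^\bullet\otimes M^\bullet\to TM^\bullet$ by
$$
x\otimes y\longmapsto\begin{cases}x\otimes y& x,y\in M^0,\\ x\otimes dy& x\in M^1,\ y\in M^0,\\ 0&\text{in all other bidegrees.}\end{cases}
$$
Let $m:M^\bullet\otimes^L M^\bullet\to TM^\bullet$ be the induced morphism in the derived category $D(X)$, and put $\mu=bm$. For $\alpha\in\mathbb H^i(X,M^\bullet)$ and $\xi\in\mathbb H^j(X,M^\bullet)$ set
$$\langle\alpha,\xi\rangle=\mu(\alpha\cup\xi)\in\mathbb H^{i+j}(X,N^\bullet).$$

### Results

**Theorem A (classification).** *Let $\mathcal A^\bullet$ be any complex of braided gr-stacks on any site. There are a natural map $P:\mathbb H^2(X,M^\bullet)\to\mathbb H^4(X,N^\bullet)$ and natural homomorphisms $\partial:\mathbb H^i(X,M^\bullet)\to\mathbb H^{i+2}(X,N^\bullet)$, for $i\le1$, with the following properties. Put*
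$$\partial^i_\xi(\alpha)=\partial\alpha+\langle\alpha,\xi\rangle,\qquad \alpha\in\mathbb H^i(X,M^\bullet),\ \xi\in\mathbb H^2(X,M^\bullet).$$

1. *$P(\xi+\eta)=P(\xi)+P(\eta)+\langle\xi,\eta\rangle$.*
2. *The natural map $H^2(X,\mathcal A^\bullet)\to\mathbb H^2(X,M^\bullet)$ has image $P^{-1}(0)$. Its nonempty fibres are the orbits of a natural action of $\mathbb H^3(X,N^\bullet)$, and the stabiliser of any class over $\xi$ is $\operatorname{im}\partial^1_\xi$. Choosing a point in each fibre therefore gives*
$$H^2(X,\mathcal A^\bullet)\;\cong\coprod_{P(\xi)=0}\operatorname{coker}\partial^1_\xi .$$
3. *For $j\geq 1$, the homotopy group $\pi_j$ of the space of 2-gerbes, at a 2-gerbe over $\xi$, is an extension of $\ker\partial_\xi^{2-j}$ by $\operatorname{coker}\partial_\xi^{1-j}$.*

In particular, only the braidings of $\mathcal A^0$ and $\mathcal A^1$ can make $P$ non-additive, whatever the length of the complex.

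**Theorem B (closed formula, and a weaker hypothesis than strictness).** *Let $f:L^\bullet\to M^\bullet$ be a map of complexes in degrees $0,\dots,r$ that induces isomorphisms on cohomology sheaves in degrees $\le2$, for example the identity. Use it to identify hypercohomology in degrees $\le 2$. Suppose that $q\circ\Gamma f=\beta\delta$ for some morphism $\beta:TL^\bullet\to N^\bullet$ in $D(X)$. Then there is a morphism $\ell:L^\bullet\to N^\bullet[2]$ in $D(X)$ with*
$$P(\xi)=\ell(\xi)+\beta m(\xi\cup\xi),\qquad \partial=\ell .$$
*Moreover:*

1. *If $q\circ\Gamma f=0$ in $D(X)$, then $H^2(X,\mathcal A^\bullet)\cong\mathbb H^2(X,\mathcal K)$, where $\beta=0$ and $\mathcal K$ is the fibre of $\ell$. This bijection comes from an equivalence of classifying stacks.*
2. *If $2$ is invertible on the cohomology sheaves of $N^\bullet$, the hypothesis always holds, and $P(\xi)=\ell(\xi)+\frac12\langle\xi,\xi\rangle$.*

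Aldrovandi's hypercohomology theorem is a special case of B(1), with $r\le2$ and $q$ identically zero.

Now let $\mathcal A^\bullet$ be a complex of braided gr-*categories*, regarded as constant coefficients on CW complexes. Call it **linear** if there are a complex of abelian groups $\mathcal K$ and bijections $H^2(X,\mathcal A^\bullet)\cong\mathbb H^2(X,\mathcal K)$, natural in the CW complex $X$. No relation between $\mathcal K$ and $\mathcal A^\bullet$ is assumed.

Let $\mathcal B$ be the total fibre (§2) of $\mathcal A^1\to\dots\to\mathcal A^r$. For $r=1$ it is $\mathcal A^1$, and for $r=2$ it is the homotopy kernel of $\mathcal A^1\to\mathcal A^2$. In the next theorem, $M^\bullet,N^\bullet,q,b$ refer to the two-term complex $\mathcal A^0\to\mathcal B$. Let $\mathcal Z$ be the homotopy kernel of $\mathcal A^0\to\mathcal B$, and put
$$S=\pi_0\mathcal Z,\qquad R=\pi_1\mathcal Z=\ker(N^0\to N^1),\qquad \Pi=\operatorname{coker}(M^0\to M^1).$$
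Write $\bar z\in M^0$ for the image of $z\in S$.

**Theorem C (exact criterion).** *Assume that $\Pi$ is finitely generated. Then $\mathcal A^\bullet$ is linear if and only if both of the following conditions hold.*

* **(C1)** *Whenever $a\in M^0$, $x\in M^1$ and $n\ge0$ satisfy $da=nx$, there is $u\in N^0$ with $nu=q^0(a)$ and $du=n\,q^1(x)$.*
* **(C2)** *There is a bilinear map $\varphi:S\times M^1\to R$ with $\varphi(z,da)=b^0(\bar z,a)$ for all $z\in S$ and $a\in M^0$.*

*Both conditions hold if $\mathcal A^0$ is strict and $\mathcal A^1$ is symmetric, whatever the other terms are.*

To my knowledge, Theorems A–C are new for non-strict complexes. Two degenerate cases are known. For $r=0$, Theorems A and B are the sheaf-theoretic form of the results recalled above. For $\mathcal A^0=0$, Theorem C becomes the criterion "$nx=0\Rightarrow nq(x)=0$" for a braided gr-category to have trivial associator class; see [G]. On a general site I prove only the sufficient condition B(1), not an exact criterion.

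Section 7 shows that (C1) and (C2) are independent, and that arbitrary Diophantine equations occur in Theorem A.

## 2. Complexes and their 2-gerbes

A *stack* means a hypercomplete sheaf of spaces on the site, and $Y(X)$ is the space of global sections of $Y$. We regard $D(X)$ as an ∞-category. Limits are homotopy limits, and naturality of constructions on stacks means naturality as functors of ∞-categories.

For $C\in D(X)$, let $|C|$ be the pointed stack associated by Dold–Kan to $\tau_{\le0}C$. Thus
$$\pi_i\bigl(|C|(X)\bigr)=\mathbb H^{-i}(X,C),\qquad K(M,n)=|M[n]|.$$
The functor $|-|$ is right adjoint to the reduced chains functor $\widetilde{\mathbb Z}$. Cup products are induced by the natural pairing $|C|\wedge|C'|\to|C\otimes^LC'|$.

We use two standard facts.

* Double delooping $\mathcal A\mapsto B^2\mathcal A$ identifies braided gr-stacks with pointed stacks whose homotopy sheaves lie in degrees 2 and 3. These sheaves are $M$ and $N$ respectively [JS; HA, §5.2.6].
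* For a group stack $G$, the space of $G$-torsors is $(BG)(X)$ [NSS].

A **complex** $Y^0\to\dots\to Y^r$ in a pointed ∞-category is a cube, indexed by the subsets of $\{1,\dots,r\}$, with value $Y^p$ at $\{1,\dots,p\}$ and the zero object at all other vertices. For abelian sheaves this is an ordinary complex. For braided gr-stacks it consists of braided functors $d$ and monoidal isomorphisms $d^2\cong0$ that induce the same trivialisation of $d^3$, as in [RMV].

The **total fibre** is
$$\operatorname{Tot}Y=\operatorname{fib}\Bigl(Y(\emptyset)\to\lim_{I\ne\emptyset}Y(I)\Bigr)\simeq\operatorname{fib}\bigl(Y^0\to\operatorname{Tot}(Y^1\to\dots\to Y^r)\bigr).$$
It commutes with limits and with $|-|$. The total fibre in $D(X)$ of a complex of sheaves is that complex, placed in degrees $0,\dots,r$.

Put
$$F=\operatorname{Tot}B^2\mathcal A^\bullet,\qquad F'=\operatorname{Tot}(B^2\mathcal A^1\to\dots\to B^2\mathcal A^r).$$
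Looping $B^2\mathcal A^0\to F'$ gives a homomorphism of group stacks
$$\operatorname{Tors}(\mathcal A^0)=B\mathcal A^0\longrightarrow\operatorname{Tors}(\mathcal A^1,\dots,\mathcal A^r):=\Omega F'.$$
A **2-gerbe bound by $\mathcal A^\bullet$** is a $\operatorname{Tors}(\mathcal A^0)$-torsor $\mathfrak G$ with an equivariant map $\mathfrak G\to\operatorname{Tors}(\mathcal A^1,\dots,\mathcal A^r)$. The torsor $\mathfrak G$ is an abelian 2-$\mathcal A^0$-gerbe in the terminology of [B1, A].

Such a map is a trivialisation of the induced $\Omega F'$-torsor. Since $B\Omega F'$ is the base component of $F'$, the space of these 2-gerbes is $F(X)$. Hence
$$H^2(X,\mathcal A^\bullet)=\pi_0F(X).$$

For $r\le2$ this is Aldrovandi's set. Indeed, $\operatorname{Tors}(\mathcal A^1,\mathcal A^2)$ is the stack of $\mathcal A^1$-torsors with a trivialisation of the induced $\mathcal A^2$-torsor. Trivialise $\mathfrak G$ on a cover $(U_i)$. Descent then presents the 2-gerbe by:

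* $(\mathcal A^1,\mathcal A^2)$-torsors $\mathcal F_i$ on $U_i$;
* a 1-cocycle of $\mathcal A^0$-torsors $\mathcal E_{ij}$;
* coherent equivalences $d_*\mathcal E_{ij}\wedge\mathcal F_j\simeq\mathcal F_i$ of $(\mathcal A^1,\mathcal A^2)$-torsors.

These are the cocycles of [A, §§5.5 and 6.4]. The last item uses the isomorphism $d^2\cong0$, which we therefore regard as part of the complex.

## 3. The $k$-invariant as a functor

To pass to total fibres we need the classical description of $B^2\mathcal A$ in a coherently natural form. Part (c) below is a chain-level version of the exact sequence in [B2, §2].

**Lemma 1.** *The following hold naturally in a braided gr-stack $\mathcal A$ with invariants $M,N,q,b$.*

*(a) There is a fibre sequence $B^2\mathcal A\to K(M,2)\xrightarrow{k}K(N,4)$.*

*(b) On $K(M,2)\times K(M,2)$ there is a pointed homotopy $k(x+y)\simeq k(x)+k(y)+b(x\cup y)$.*

*(c) Put $Q(M)=\tau_{\ge-4}\widetilde{\mathbb Z}K(M,2)$, and let $h:K(M,2)\to|Q(M)|$ be the Hurewicz map. There are a fibre sequence and a morphism*
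$$\Gamma M[4]\xrightarrow{\,i\,}Q(M)\xrightarrow{\,\varepsilon\,}M[2],\qquad \Delta:Q(M)\to TM[4],$$
*both natural in $M$, and a morphism $\kappa:Q(M)\to N[4]$, natural in $\mathcal A$. They satisfy*
$$|\varepsilon|h\simeq\mathrm{id},\qquad|\Delta|h\simeq(x\mapsto x\cup x),\qquad|\kappa|h\simeq k,\qquad\Delta i=\delta,\qquad\kappa i=q .$$

*Proof.* It suffices to give functorial constructions for braided gr-categories. One then applies them to $U\mapsto\mathcal A(U)$ and sheafifies, which preserves all the operations in the statement.

(a) Put $Y=B^2\mathcal A$ and $K=\tau_{\le2}Y=K(M,2)$, and let $W$ be the cofibre of $Y\to K$. By the Hurewicz theorems, $W$ is 3-connected and $\pi_4W\cong\pi_4(K,Y)\cong N$. Let $k$ be the map $K\to\tau_{\le4}W=K(N,4)$. The canonical map $Y\to\operatorname{fib}(k)$ is an isomorphism on homotopy groups. Every step is functorial, because pointed Eilenberg–Mac Lane spaces of a fixed degree $\ge2$ form a category equivalent to that of abelian groups.

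We recall from [EM; JS, Theorem 3.3; B2, §2] that
$$H_2K=M,\qquad H_3K=0,\qquad H_4K=\Gamma M.$$
Here $\gamma(x)$ is the image of $[\mathbb{CP}^2]$ under the map $\mathbb{CP}^2\to K$ given by $x$. The same sources show that $k$ induces $q$ on $H_4$, up to a universal sign. We absorb that sign into the identification $\pi_4W\cong N$.

(c) The fibre sequence is the truncation sequence of $Q(M)$. The maps $k$ and $x\mapsto x\cup x$ are adjoint to morphisms from $\widetilde{\mathbb Z}K$ to objects concentrated in degree $-4$. These factor canonically through $Q(M)$, which defines $\kappa$ and $\Delta$. Evaluation on $[\mathbb{CP}^2]$ gives $\kappa i=q$ and $\Delta i=\delta$. These last two identities need no further coherence, since mapping spaces between groups placed in the same degree are discrete.

(b) There is a natural splitting
$$\widetilde{\mathbb Z}(K\times K)\simeq\widetilde{\mathbb Z}K\oplus\widetilde{\mathbb Z}K\oplus(\widetilde{\mathbb Z}K\otimes^L\widetilde{\mathbb Z}K).$$
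On each of the first two summands, the adjoint of $k(x+y)$ is the adjoint of $k$. The third summand has no homology below degree 4, and has $H_4=M\otimes M$. So the third component factors, through a contractible space of choices, via a homomorphism $b':M\otimes M\to N$. This gives a natural homotopy
$$k(x+y)\simeq k(x)+k(y)+b'(x\cup y).$$
Evaluating on $(x,y):\mathbb{CP}^2\to K\times K$ gives $q(x+y)=q(x)+q(y)+b'(x\otimes y)$. Hence $b'=b$. ∎

## 4. Products on total fibres

**Lemma 2.** *Let $M^\bullet$ be a complex of sheaves in degrees $0,\dots,r$. The total fibre of the termwise cup products $K(M^p,2)\times K(M^p,2)\to K(TM^p,4)$ is homotopic to the map*
$$|M^\bullet[2]|\times|M^\bullet[2]|\to|TM^\bullet[4]|,\qquad(v,w)\mapsto m(v\cup w).$$

*Proof.* For a pointed stack or an object of $D(X)$, say $Z$, let $\underline Z$ be the constant cube. Let $eZ$ be the cube with value $Z$ at $\emptyset$ and zero elsewhere. The functor $e$ is left adjoint to $\operatorname{Tot}$. It commutes with $|-|$, with products, with smash products and with tensor products.

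Let $C$ be the cube in $D(X)$ with terms $M^p[2]$, and put $W=\operatorname{Tot}C=M^\bullet[2]$. The counit $eW\to C$ gives
$$e(W\otimes^LW)=eW\otimes^LeW\longrightarrow C\otimes^LC.\tag{1}$$
By adjunction, the map in the lemma is the cup product into $|W\otimes^LW|$, followed by the adjoint of (1), followed by $\operatorname{Tot}(C\otimes^LC)\to TM^\bullet[4]$.

The map $\underline W\to eW$ is the identity at $\emptyset$, so it induces an equivalence $eW\otimes^L\underline W\simeq eW\otimes^LeW$. Since $\emptyset$ is initial, the composite $\underline W\to eW\to C$ factors through $\underline{C(\emptyset)}$. Thus (1) is identified with
$$eW\otimes^L\underline W\to C\otimes^L\underline{C(\emptyset)}\to C\otimes^LC .$$
Its adjoint is
$$W\otimes^LW\to W\otimes^LC(\emptyset)=\operatorname{Tot}\bigl(C\otimes^L\underline{C(\emptyset)}\bigr)\to\operatorname{Tot}(C\otimes^LC).$$
The first arrow projects the second factor onto $M^0$. After passing to underived tensor products, the second arrow is the map $M^p\otimes M^0\to M^p\otimes M^p$ that applies $d$ to the second factor $p$ times. It vanishes for $p\ge2$. The composite is therefore $m$. ∎

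## 5. Proofs of Theorems A and B

Put $V=|M^\bullet[2]|$, $E=|N^\bullet[4]|$ and $\mathbf P=\operatorname{Tot}(k)$. Lemma 1(a) gives a fibre sequence of pointed stacks
$$F\to V\xrightarrow{\ \mathbf P\ }E.\tag{2}$$
Lemmas 1(b) and 2 give a homotopy of maps $V\times V\to E$:
$$\mathbf P(w+v)\simeq\mathbf P(w)+\mathbf P(v)+\mu(w\cup v).\tag{3}$$

**Proof of Theorem A.** Take global sections. Let $P$ be the map induced by $\mathbf P$ on $\pi_0$. Let $\partial$ be the maps induced on the higher homotopy groups at $0$. Part (1) follows from (3).

Fix $v\in V(X)$ with class $\xi$. Translation identifies
$$\pi_j(V(X),v)=\mathbb H^{2-j}(X,M^\bullet),\qquad\pi_j(E(X),\mathbf Pv)=\mathbb H^{4-j}(X,N^\bullet).$$
By (3), the map $w\mapsto\mathbf P(w+v)-\mathbf P(v)$ is homotopic to $w\mapsto\mathbf P(w)+\mu(w\cup v)$. Hence, for $j\ge1$, the map induced by $\mathbf P$ on $\pi_j$ at $v$ is $\partial_\xi^{2-j}$.

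Now apply the homotopy sequence of $F(X)\to V(X)\to E(X)$. The image of $\pi_0F(X)$ is $P^{-1}(0)$. The group $\pi_1(E(X),0)=\mathbb H^3(X,N^\bullet)$ acts on $\pi_0F(X)$, and its orbits are the nonempty fibres over $\pi_0V(X)$. The stabiliser of a class lying over $v$ is the image of $\pi_1(V(X),v)$, transported along a path from $\mathbf Pv$ to $0$. Since $E(X)$ is a group, this transport agrees with translation. This proves (2). The higher terms of the same sequence give (3). ∎

The argument applies equally to maps from any stack into the sequence (2), naturally in that stack. On the one-point site it therefore applies to the cohomology of any space. We use this in §6.

The next proposition makes no assumption on the effect of $f$ on cohomology.

**Proposition 3.** *Let $f:L^\bullet\to M^\bullet$ be any map of complexes in degrees $0,\dots,r$. Let $\beta:TL^\bullet\to N^\bullet$ be a morphism in $D(X)$ with $\beta\delta=q\circ\Gamma f$. Then there is $\ell:L^\bullet\to N^\bullet[2]$ such that $\mathbf P\circ|f|:|L^\bullet[2]|\to E$ is homotopic, as a pointed map, to*
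$$v\mapsto\ell(v)+\beta m(v\cup v).$$

*Proof.* Apply Lemma 1(c) termwise and take total fibres. With $Q=\operatorname{Tot}Q(L^\bullet)$ we obtain an exact triangle
$$\Gamma L^\bullet[4]\xrightarrow{\,i\,}Q\xrightarrow{\,\varepsilon\,}L^\bullet[2].$$
We also obtain $h:|L^\bullet[2]|\to|Q|$, $\Delta:Q\to TL^\bullet[4]$, and $\kappa_f=\operatorname{Tot}(\kappa\circ Q(f)):Q\to N^\bullet[4]$. They satisfy
$$(\kappa_f-\beta\Delta)\,i=q\circ\Gamma f-\beta\delta=0.$$
Hence $\kappa_f=\ell\varepsilon+\beta\Delta$ for some $\ell$.

Apply $|-|$ and compose with $h$. We have $|\kappa_f|h\simeq\mathbf P|f|$ and $|\varepsilon|h\simeq\mathrm{id}$. By Lemma 2, $|\Delta|h$ is the map $v\mapsto m(v\cup v)$. The formula follows. ∎

**Proof of Theorem B.** The hypothesis on $f$ makes $|L^\bullet[2]|\to V$ an equivalence, so Proposition 3 gives the formula for $P$.

The map $v\mapsto v\cup v$ factors through the diagonal into a smash product. The diagonal $S^j\to S^j\wedge S^j$ is null for $j\ge1$. So this map induces zero on the higher homotopy groups at $0$, and $\partial=\ell$.

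For (1), take $\beta=0$. Then the fibre sequence (2) gives $F\simeq|\mathcal K[2]|$.

For (2), multiplication by $2$ is an automorphism of $N^\bullet$ in $D(X)$. Since $b\delta=2q$, we may take $\beta=\frac12\,b\circ Tf$. ∎

In Aldrovandi's situation, the $\mathcal A^p$ come from the columns $\mathcal K^p$, in degrees $-1,0$, of a double complex, and $B^2\mathcal A^p=|\mathcal K^p[2]|$. Then $k$ is, up to sign, the connecting map of the triangle $N^p[3]\to\mathcal K^p[2]\to M^p[2]$. So $\mathcal K$ can be taken to be the total complex. He starts this complex in degree $0$ rather than $-1$, so his $\mathbb H^3$ is our $\mathbb H^2$.

## 6. Proof of Theorem C

We work with spaces and with $D(\mathbb Z)$. Every object of $D(\mathbb Z)$ is the sum of its shifted cohomology groups, and $\operatorname{Ext}^i_{\mathbb Z}=0$ for $i\ge2$.

### Step 1. Reduction to two terms

For a CW complex $X$ we have $H^2(X,\mathcal A^\bullet)=[X,F]$ [HTT, Theorem 7.1.0.1]. By Yoneda's lemma, $\mathcal A^\bullet$ is linear if and only if $F\simeq|\mathcal K[2]|$ for some $\mathcal K$.

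Since $\mathcal B=\Omega^2F'$, the space $B^2\mathcal B$ is the universal cover of the base component of $F'$. The map $B^2\mathcal A^0\to F'$ lifts to this cover. Consequently
$$F\simeq\pi_1F'\times\operatorname{fib}(B^2\mathcal A^0\to B^2\mathcal B).$$
The second factor is connected. The first is an abelian group, being a quotient of $\pi_2\operatorname{Tot}(B^2\mathcal A^2\to\cdots)$. So linearity means that the second factor is a product of Eilenberg–Mac Lane spaces.

We may therefore assume that $\mathcal A^\bullet=(\mathcal A^0\to\mathcal B)$. Put $\Lambda=\ker(M^0\to M^1)$. Then:

* $F$ is connected, with $\pi_1F=\Pi$, $\pi_2F=S$ and $\pi_3F=R$.
* $V$ is connected, with $\pi_1V=\Pi$, $\pi_2V=\Lambda$ and no higher homotopy groups.
* $F\to V$ induces the identity on $\pi_1$ and the surjection $z\mapsto\bar z$ on $\pi_2$.
* The universal cover of $F$ is $\widetilde F=B^2\mathcal Z$. Its quadratic map is $z\mapsto q^0(\bar z)$.

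The $k$-invariant of $\widetilde F$ lies in $H^4(K(S,2),R)=\operatorname{Hom}(\Gamma S,R)$ and equals this quadratic map. Hence
$$\widetilde F\simeq K(S,2)\times K(R,3)\iff q^0|_\Lambda=0\iff\text{(C1) holds for }n=0.\tag{4}$$

### Step 2. The meaning of (C2)

Let $j:S\to\Lambda\to M^\bullet$ be the natural morphism.

**Lemma 4.** *Condition (C2) holds if and only if $\mu\circ(j\otimes1):S\otimes^LM^\bullet\to N^\bullet$ is zero in $D(\mathbb Z)$.*

*Proof.* Since $d\,b^0(\bar z,a)=b^1(0,da)=0$, the pairing $b^0(\bar z,a)$ takes values in $R$. By the definition of $\mu$, our morphism is the composite
$$S\otimes^LM^\bullet\to S\otimes^LM^0\xrightarrow{b^0}R\to N^\bullet .$$
The last arrow is a split monomorphism in $D(\mathbb Z)$. There is an exact triangle
$$S\otimes^LM^\bullet\to S\otimes^LM^0\to S\otimes^LM^1.$$
So the composite vanishes if and only if $b^0$ factors through $S\otimes^LM^1$. Finally, $\operatorname{Hom}_{D(\mathbb Z)}(S\otimes^LM^p,R)=\operatorname{Hom}(S\otimes M^p,R)$. ∎

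### Step 3. The meaning of (C1)

For $n\ge1$, let $L_n$ be the complex $\mathbb Ze\to\mathbb Ze'$ in degrees $0,1$, with $de=ne'$. Then $|L_n[2]|=B(\mathbb Z/n)$. A chain map $g:L_n\to N^\bullet$ is zero in $D(\mathbb Z)$ if and only if it is null-homotopic, that is, if and only if
$$g(e)=nu\quad\text{and}\quad g(e')=du\quad\text{for some }u\in N^0.\tag{5}$$

A pair $(a,x)$ with $da=nx$ defines a chain map $L_n\to M^\bullet$ by $e\mapsto a$, $e'\mapsto x$. This gives a class $\xi_{a,x}\in\mathbb H^2(B(\mathbb Z/n),M^\bullet)$, which is additive in $(a,x)$.

We apply Proposition 3 twice, each time to a complex $L^\bullet$ with cohomology only in degree 1. For such a complex
$$\operatorname{Hom}_{D(\mathbb Z)}(L^\bullet,N^\bullet[2])=\operatorname{Ext}^3(H^1L^\bullet,H^0N^\bullet)\oplus\operatorname{Ext}^2(H^1L^\bullet,H^1N^\bullet)=0,$$
so the linear term $\ell$ vanishes.

**Lemma 5.** *$P(\xi_{a,x})=0$ if and only if (C1) holds for $(a,x,n)$.*

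*Proof.* Define $\beta:TL_n\to N^\bullet$ by $\beta(e\otimes e)=q^0(a)$ and $\beta(e'\otimes e')=q^1(x)$. This is a chain map satisfying the hypothesis of Proposition 3. The morphism $\beta m$ is the projection $L_n\otimes L_n\to L_n\otimes\mathbb Ze=L_n$, followed by the chain map
$$g(e)=q^0(a),\qquad g(e')=n\,q^1(x).$$
Therefore $P(\xi_{a,x})=g(\iota\cup t)$. Here
$$\iota\in\mathbb H^2(B(\mathbb Z/n),L_n)=H^1(B(\mathbb Z/n),\mathbb Z/n)$$
is the tautological class, and $t\in H^2(B(\mathbb Z/n),\mathbb Z)$ is its image under $L_n\to\mathbb Ze$. The class $t$ is a generator.

By periodicity of the cohomology of cyclic groups, $\iota\cup t$ induces an isomorphism $H_3(B(\mathbb Z/n))\to\mathbb Z/n$. It is thus a split epimorphism $\widetilde{\mathbb Z}B(\mathbb Z/n)\to L_n[4]$ in $D(\mathbb Z)$. Hence $g(\iota\cup t)=0$ if and only if $g=0$ in $D(\mathbb Z)$. Now apply (5). ∎

**Lemma 6.** *If $\Pi$ is finitely generated and (C1) holds, there is a map $\sigma:B\Pi\to V$ that is an isomorphism on $\pi_1$ and satisfies $P(\sigma)=0$.*

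*Proof.* Write
$$\Pi=\mathbb Z/n_1\oplus\dots\oplus\mathbb Z/n_s\oplus\mathbb Z^{s'-s},\qquad n_1\mid n_2\mid\dots\mid n_s.$$
Lift the generators to $x_1,\dots,x_{s'}\in M^1$. For $i\le s$, choose $a_i\in M^0$ with $da_i=n_ix_i$.

For $i\le s$, let $L_{(i)}$ be a copy of $L_{n_i}$ with basis $e_i,e_i'$. For $i>s$, let $L_{(i)}=\mathbb Ze_i'$, placed in degree 1. Put $L^\bullet=\bigoplus L_{(i)}$, and define $f:L^\bullet\to M^\bullet$ by $e_i\mapsto a_i$, $e'_i\mapsto x_i$. Then $\sigma=|f|:B\Pi=|L^\bullet[2]|\to V$ is an isomorphism on $\pi_1$.

Define
$$
\beta(e_i\otimes e_k)=\begin{cases}b^0(a_i,a_k)&i<k\\ q^0(a_i)&i=k\\0&i>k,\end{cases}
\qquad
\beta(e'_i\otimes e'_k)=\begin{cases}b^1(x_i,x_k)&i<k\\ q^1(x_i)&i=k\\0&i>k.\end{cases}
$$
This is a chain map $TL^\bullet\to N^\bullet$ with $\beta\delta=q\circ\Gamma f$. By Proposition 3, it suffices to show that $\beta m$ vanishes in $D(\mathbb Z)$ on each summand $L_{(i)}\otimes L_{(k)}$.

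It is zero if $i>k$. It is also zero if $k>s$, since then $L_{(k)}^0=0$. For $i\le k\le s$, it factors through the chain map $g_{ik}:L_{(i)}\to N^\bullet$ given by
$$g_{ik}(e_i)=\beta(e_i\otimes e_k),\qquad g_{ik}(e_i')=n_k\,\beta(e_i'\otimes e_k').$$
For $i=k$, this is null-homotopic by (C1) and (5).

For $i<k$, put $x'=(n_k/n_i)x_k$. Apply (C1) with $n=n_i$ to the three pairs
$$(a_i+a_k,\,x_i+x'),\qquad(a_i,x_i),\qquad(a_k,x').$$
Subtract the last two resulting elements from the first. This gives $u\in N^0$ with
$$n_iu=b^0(a_i,a_k),\qquad du=n_i\,b^1(x_i,x')=n_k\,b^1(x_i,x_k).$$
By (5), $g_{ik}$ is null-homotopic. ∎

### Step 4. Sufficiency

Assume (C1) and (C2). Let $y\in\mathbb H^2(\widetilde F,M^\bullet)$ be the class of $\widetilde F\to F\to V$. It lifts to $F$, so $P(y)=0$. Since $\widetilde F$ is simply connected, $\mathbb H^2(\widetilde F,M^\bullet)=\operatorname{Hom}(S,\Lambda)$. So $y$ is the image under $j$ of the fundamental class in $H^2(\widetilde F,S)$.

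Take $\sigma$ from Lemma 6. On $\widetilde F\times B\Pi$, Theorem A(1) and Lemma 4 give
$$P(y+\sigma)=P(y)+P(\sigma)+\langle y,\sigma\rangle=0 .$$
Hence $y+\sigma$ lifts to a map $\psi:\widetilde F\times B\Pi\to F$.

The restriction $\psi|_{\widetilde F}$ and the covering map both lie over $y$. By Theorem A(2), they differ by the action of an element of $\mathbb H^3(\widetilde F,N^\bullet)$. Acting on $\psi$ by the pullback of this element, we may assume that $\psi|_{\widetilde F}$ is the covering map.

Then $\psi$ is an isomorphism on $\pi_i$ for $i\ge2$. It is also an isomorphism on $\pi_1$, because $\sigma$ is. By (4),
$$F\simeq B\Pi\times K(S,2)\times K(R,3).$$

### Step 5. Necessity

Assume that $F$ is a product of Eilenberg–Mac Lane spaces. By (4), $q^0$ vanishes on $\Lambda$. Thus (C1) holds for $n=0$, and $b^0(\Lambda,\Lambda)=0$.

Choose a pointed map $K(S,2)\times B\Pi\to F$ inducing the identity on $\pi_1$ and $\pi_2$. The smash product $K(S,2)\wedge B\Pi$ is 2-connected and $V$ is 2-truncated. So the composite to $V$ is a sum $y+\sigma$ of classes pulled back from the two factors. Here $y$ is the image under $j$ of the fundamental class, and $\sigma$ is the identity on $\pi_1$. The classes $y$, $\sigma$ and $y+\sigma$ all lift to $F$. Hence
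$$P(\sigma)=0,\qquad\langle y,\sigma\rangle=0 .$$

*Proof of (C2).* Choose morphisms $S[2]\to\widetilde{\mathbb Z}K(S,2)$ and $\Pi[1]\to\widetilde{\mathbb Z}B\Pi$ inducing the identity on the lowest homology groups. Composing the second with $\sigma$ gives a morphism $\nu:\Pi[-1]\to M^\bullet$ that is an isomorphism on $H^1$. So $\nu$ and the inclusion of $\Lambda$ give $M^\bullet\simeq\Lambda\oplus\Pi[-1]$.

Restricting the identity $\langle y,\sigma\rangle=0$ along the tensor product of the two chosen morphisms gives $\mu\circ(j\otimes\nu)=0$. On $S\otimes^L\Lambda$, the morphism $\mu\circ(j\otimes1)$ vanishes because $b^0(\Lambda,\Lambda)=0$. Thus $\mu\circ(j\otimes1)=0$, and Lemma 4 gives a pairing $\varphi$ as in (C2).

*Proof of (C1) for $n\ge1$.* Let $da=nx$, and let $\rho:\mathbb Z/n\to\Pi$ be the homomorphism induced by $\xi_{a,x}$ on $\pi_1$. The class $\rho^*\sigma-\xi_{a,x}$ is zero on $\pi_1$, so it comes from $H^2(B(\mathbb Z/n),\Lambda)$. Every element of that group has the form $\bar z\,t$ with $z\in S$, and the image of $\bar z\,t$ is $\xi_{\bar z,0}$. Hence $\rho^*\sigma=\xi_{a+\bar z,x}$ for some $z\in S$.

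Since $P(\rho^*\sigma)=0$, Lemma 5 gives $u'\in N^0$ with $du'=n\,q^1(x)$ and
$$nu'=q^0(a+\bar z)=q^0(a)+b^0(\bar z,a)=q^0(a)+n\,\varphi(z,x).$$
As $\varphi(z,x)\in R=\ker d$, the element $u=u'-\varphi(z,x)$ satisfies (C1).

### Step 6. The last assertion

Suppose that $\mathcal A^0$ is strict and that the original $\mathcal A^1$ is symmetric. Then $\mathcal B$ is symmetric, because $\pi_1\mathcal B\to\pi_1\mathcal A^1$ is injective. Hence $2q^1=0$.

If $da=nx$, then $n\,q^1(x)=n^2q^1(x)=d\,q^0(a)=0$. So (C1) holds with $u=0$, and (C2) holds with $\varphi=0$. This completes the proof of Theorem C. ∎

## 7. Examples and sharpness

For a bilinear map $\beta:M\times M\to N$, let $\mathcal C(M,N,\beta)$ be the gr-category with objects $M$, automorphism groups $N$, trivial associator and braiding $\beta$. Let $p$ be an odd prime.

**Example 1 (Theorem B(1) beyond strictness).** For $r=1$, the hypothesis of B(1) holds whenever there is a quadratic map $\theta:M^1\to N^0$ with $q^0=\theta d$ and $q^1=d\theta$. Indeed, $\theta$ is then a null-homotopy of $q$.

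For instance, on a complex manifold let $\mathcal A^0$ be the stack of line bundles. Let $\mathcal A^1$ be the non-strict stack of $\mathbb Z$-graded line bundles with the Koszul sign rule. Let $d$ send $L$ to $L^{\otimes2}$, placed in degree 0. Then $q^1(n)=(-1)^n$, and $\theta(n)=(\sqrt{-1})^{n^2}$ works.

**Example 2 ((C2) holds and (C1) fails).** Let $\mathcal A^0$ be the discrete group $\mathbb Z/p$. Let $\mathcal A^1=\mathcal C(\mathbb Z/p^2,\mathbb Z/p^2,xy)$, and let $d(1)=p$. Here $S=\pi_1\mathcal A^1$ and $R=0$, so (C2) holds. Condition (C1) fails for $a=x=1$ and $n=p$. So no natural classification by hypercohomology exists, even though $\mathcal A^0$ is an ordinary abelian group.

Theorems A and B compute the classes. We have $M^\bullet\simeq(\mathbb Z/p)[-1]$ and $N^\bullet=(\mathbb Z/p^2)[-1]$, and $\ell=0$ as in Step 3. Let $\operatorname{Bock}$ be the mod $p$ Bockstein, and let $p_*$ be induced by $p:\mathbb Z/p\to\mathbb Z/p^2$. For $\xi\in H^1(X,\mathbb Z/p)$ and $X$ connected,
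$$P(\xi)=\pm p_*(\xi\cup\operatorname{Bock}\xi),\qquad\partial^1_\xi(\alpha)=\pm2\alpha\,p_*\operatorname{Bock}\xi=0 .$$

Let $X$ be the connected sum of the lens space $L(p,1)$ and its mirror image. Then $P(\xi)=0$ is the equation $\xi_1^2=\xi_2^2$ in $\mathbb F_p^2$. It has $2p-1$ solutions, which do not form a subgroup. Each fibre has $|H^2(X,\mathbb Z/p^2)|=p^2$ elements. So there are exactly $(2p-1)p^2$ classes.

**Example 3 ((C1) holds and (C2) fails).** Let $\mathcal A^0=\mathcal C(\mathbb Z/p\oplus\mathbb Z,\mathbb Z/p^2,\beta)$ with $\beta((s,t),(s',t'))=pst'$. Let $\mathcal A^1$ be the discrete group $\mathbb Z$, and let $d(s,t)=pt$.

If $pt=nx$, then $u=x\tilde s$ satisfies (C1), where $\tilde s$ is an integer lifting $s$. On the other hand, $S=\mathbb Z/p$, so every bilinear $\varphi$ has $\varphi(z,p)=0$. Since $b^0((1,0),(0,1))=p\ne0$, condition (C2) fails.

Finally, the quadratic equation in Theorem A can be arbitrarily complicated. The encoding below follows the idea used for the extension problem in [CKMVW].

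**Proposition D.** *For every finite system of polynomial equations over $\mathbb Z$, one can explicitly construct a locally constant braided gr-stack $\mathcal A$ on $\mathbb{CP}^2$ with the following properties. Its homotopy sheaves are constant and free of finite rank, and the nontrivial elements of $H^2(\mathbb{CP}^2,\mathcal A)$ correspond bijectively to the integer solutions. In particular, for this family of coefficients it is undecidable whether a nontrivial 2-gerbe exists.*

*Proof.* By introducing variables for products, we may assume that the equations $g_i(x)=0$ have degree at most 2. Add a variable $w$ and consider the system
$$w^2-w=0,\qquad x_k-wx_k=0,\qquad g_i(x)-g_i(0)+w\,g_i(0)=0 .$$
Its solutions are $0$ and the pairs $(x,1)$ with $x$ a solution of the original system. It has no constant terms, so it can be written as $\lambda(v)+\beta(v,v)=0$. Here $\lambda:M\to N$ is linear, $\beta$ is bilinear, and $M,N$ are free of finite rank.

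Regard the generator $t\in H^2(\mathbb{CP}^2,\mathbb Z)$ as a morphism $\mathbb Z\to\mathbb Z[2]$ in $D(\mathbb{CP}^2)$. Consider the map of pointed stacks
$$K(M,2)\to K(N,4),\qquad v\mapsto\lambda(t\cup v)+\beta(v\cup v).$$
Its fibre has homotopy sheaves only in degrees 2 and 3, so it is $B^2\mathcal A$ for a braided gr-stack $\mathcal A$. This gr-stack is locally constant because $t$ is locally zero.

Since $H^3(\mathbb{CP}^2,N)=0$, the set $H^2(\mathbb{CP}^2,\mathcal A)$ is the zero set of the induced map
$$M=H^2(\mathbb{CP}^2,M)\to H^4(\mathbb{CP}^2,N)=N.$$
That map is $v\mapsto\lambda(v)+\beta(v,v)$. The last assertion follows from the undecidability of Hilbert's tenth problem [Ma]. ∎
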